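# Tracy–Widom and Gaussian fluctuations for Tyler's and Maronna's M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dimension is proportional to the sample size $n$, Tyler's and Maronna's estimators are known to lie within about $n^{-1/2}$ of a rescaled sample covariance matrix. That bound is sharp in operator norm, and it is too coarse to determine the fluctuations of the eigenvalues. We prove that the individual eigenvalues nevertheless agree to relative precision $n^{-1+\varepsilon}$, and that this exponent is optimal. For elliptical data this requires no assumption on the shape matrix. We deduce the Tracy–Widom law for the largest eigenvalue of both estimators. We also prove a distribution-free central limit theorem for linear spectral statistics of Tyler's estimator.

## 1. Introduction

### 1.1 Setting

Let $\gamma=p/n$ stay in a compact subset of $(0,1)$, and put $\nu=\gamma(1-\gamma)$. Let $\xi_1,\dots,\xi_n\in\mathbb R^p$ be i.i.d. vectors with independent coordinates $\xi_{ai}$ satisfying
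$$\mathbb E\xi_{ai}=0,\qquad \mathbb E\xi_{ai}^2=1,\qquad \mathbb E|\xi_{ai}|^m\le C_m\quad\text{for every }m .$$
No density or small-ball condition is assumed. Let $\beta=(\mathbb E\xi_{a1}^3)_{a\le p}$. The data are
$$x_i=r_i\Sigma^{1/2}\xi_i,$$
where $\Sigma\succ0$ is deterministic and $\operatorname{tr}\Sigma=p$.

*Tyler's estimator* $\hat\Sigma_{\rm T}$ is the positive definite solution of
$$V=\frac pn\sum_i\frac{x_ix_i^\top}{x_i^\top V^{-1}x_i},\qquad \operatorname{tr}V=p.$$
For this estimator the factors $r_i\neq0$ are arbitrary and may depend on the $\xi_j$. Gaussian $\xi_i$ therefore cover every centered elliptical law without an atom at $0$, however heavy its tails.

*Maronna's estimator* $\hat\Sigma_{\rm M}$ solves
$$V=\frac1n\sum_i u\big(p^{-1}x_i^\top V^{-1}x_i\big)x_ix_i^\top .$$
For this estimator we take $r_i=1$. We assume that $u>0$ is nonincreasing and that $\phi(x)=xu(x)$ is nondecreasing. We also assume that $\phi(\rho_0)=1$ and $\phi'(\rho_0)>0$ at some $\rho_0$ near which $u$ is $C^2$.

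We compare both with the sample covariance matrix without radial factors,
$$S=\frac1n\sum_i\Sigma^{1/2}\xi_i\xi_i^\top\Sigma^{1/2}.$$
Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_p$, with unit eigenvectors $v_k$.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-L})$ for every $L$. We write $U\prec V$, or $U=O_\prec(V)$, if $|U|\le n^\varepsilon V$ w.o.p. for every $\varepsilon>0$, uniformly in all indices.

### 1.2 Previous results

- Couillet, Pascal and Silverstein [CPS] proved that Maronna's estimator approaches a multiple of $S$ in operator norm.
- Zhang, Cheng and Singer [ZCS] obtained the Marchenko–Pastur law for Tyler's estimator with elliptical data. As I recall, they also asked whether its largest eigenvalue follows the Tracy–Widom law.
- Romanov, Kur and Nadler [RKN] repaired a gap in [ZCS]. They proved that the weights of both estimators are constant up to $n^{-1/2}\operatorname{polylog}n$, for three classes of distributions with a small-ball property. This gives the best eigenvalue comparison I know.
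- Couillet, Kammoun and Pascal [CKP] reached precision $n^{-1+\varepsilon}$ for fixed bilinear forms of the regularized Tyler estimator. Their result does not control individual eigenvalues.
- Franks and Moitra [FM], and then Lau and Ramachandran [LR], obtained near-optimal and optimal bounds on the error of $\hat\Sigma_{\rm T}$ as an estimate of $\Sigma$. That error is of order one in the present regime.

Tracy–Widom fluctuations have size $n^{-2/3}$, and normalized linear statistics fluctuate at size $n^{-1}$. To my knowledge, neither limit law was known for these estimators, even for Gaussian data. All references are from memory; I could not search the literature.

### 1.3 New results

Let $\hat S$ be either estimator, rescaled so that $\operatorname{tr}\hat S=\operatorname{tr}S$. Denote its eigenvalues and eigenvectors by $\hat\lambda_k$ and $\hat v_k$. Let $g_k=\min\{1,\min_{l\ne k}|\lambda_l/\lambda_k-1|\}$ be the relative gap of $S$ at $\lambda_k$.

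**Theorem 1 (comparison at scale $1/n$).** *Both estimators exist and are unique w.o.p. The bounds*
$$\Big|\frac{\hat\lambda_k}{\lambda_k}-1\Big|\prec\frac1n,\qquad g_k\sin^2\angle(\hat v_k,v_k)\prec\frac1n \tag{1}$$
*hold in the following cases.*

*(a) If $\beta=0$, they hold for all $k$, uniformly over all positive definite $\Sigma$.*

*(b) Let $\beta$ be arbitrary and $\|\Sigma\|\le C$. Suppose that a deterministic interval $\mathcal I$ satisfies*
$$\max_{k:\lambda_k\in\mathcal I}\ |\beta^\top\Sigma^{1/2}v_k|^2/\lambda_k\prec1. \tag{2}$$
*Then, for any fixed $c\in(0,1)$, they hold for all $k$ with $[(1-c)\lambda_k,(1+c)\lambda_k]\subset\mathcal I$. In particular, they hold for all $k$ when $\Sigma=I$.*

Case (a) includes all elliptical data and all symmetric coordinates, with arbitrary spikes and condition numbers. Up to the common trace factor, it transfers every eigenvalue limit theorem for $S$ at relative scale $n^{-1+\varepsilon}$ or larger. This includes limit laws at both edges and for spiked models.

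The next two theorems allow arbitrary $\beta$. In both, assume that $p/n$ converges and that the eigenvalues $\sigma_1\ge\dots\ge\sigma_p$ of $\Sigma$ lie in a fixed interval $[\sigma_-,\sigma_+]\subset(0,\infty)$. In limiting formulas, $\gamma$ denotes $\lim p/n$.

**Theorem 2 (Tracy–Widom law).** *Define $c_n\in(0,1/\sigma_1)$ by $\frac1n\sum_a\theta_a^2=1$, where $\theta_a=\sigma_ac_n/(1-\sigma_ac_n)$. Assume the usual edge condition $\limsup\sigma_1c_n<1$, and put*
$$E_n=\frac1{c_n}\Big(1+\frac1n\sum_a\theta_a\Big),\qquad \varsigma_n=\frac1{c_n}\Big(1+\frac1n\sum_a\theta_a^3\Big)^{1/3}.$$
*Then*
$$n^{2/3}\,\frac{\lambda_1(\hat\Sigma_{\rm T})-E_n}{\varsigma_n}\ \Rightarrow\ \mathrm{TW}_1 .$$
*The same holds for $\rho_0\hat\Sigma_{\rm M}$.*

For $\Sigma=I$, the constants are $E_n=(1+\sqrt{p/n})^2$ and $\varsigma_n=(p/n)^{-1/6}(1+\sqrt{p/n})^{4/3}$.

Put $\alpha_0=-u'(\rho_0)/u(\rho_0)$ and
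$$s=\frac1\nu\quad\text{(Tyler)},\qquad s=\frac{\alpha_0}{\gamma\phi'(\rho_0)+\alpha_0\nu}\quad\text{(Maronna)}.$$

**Theorem 3 (linear statistics).** *Suppose $\mathbb E\xi_{ai}^4=3+\kappa$ for all $a$. Let $f$ be real-analytic near $[\sigma_-(1-\sqrt\gamma)^2,\sigma_+(1+\sqrt\gamma)^2]$.*

*(a) With $\vartheta=\frac12s^2\nu\,(2+\kappa(1-\gamma))-s\kappa(1-\gamma)$,*
$$\operatorname{tr}f(\hat S)-\operatorname{tr}f(S)=\frac{\vartheta}{n^2}\sum_{k,l}\lambda_k\lambda_l\frac{f'(\lambda_k)-f'(\lambda_l)}{\lambda_k-\lambda_l}+o_{\mathbb P}(1).$$
*The quotient means $f''(\lambda_k)$ when $\lambda_k=\lambda_l$.*

*(b) Let $\Sigma=I$ and let the $\xi_{ai}$ be i.i.d. with a fixed law. Put $\hat f_j=\frac1\pi\int_0^\pi f(1+\gamma+2\sqrt\gamma\cos\theta)\cos j\theta\,d\theta$. Then*
$$\operatorname{tr}f(\hat\Sigma_{\rm T})-p\int f\,d\mathrm{MP}_{p/n}\ \Rightarrow\ \mathcal N\Big(\sum_{j\ge1}\hat f_{2j}+\frac{2\hat f_2}{1-\gamma},\ \ 2\sum_{j\ge2}j\hat f_j^2\Big),$$
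*where $\mathrm{MP}$ is the Marchenko–Pastur law.*

Unlike the corresponding limit for $S$, the limit in (b) does not depend on the fourth moment.

These theorems do not cover the regularized estimators or the dependent-coordinate classes of [RKN].

### 1.4 Method

Up to $O_\prec(1/n)$, the weights are an explicit function of the centered leverage scores. Let $D$ be the diagonal matrix of these scores, and let $H$ be the Gram matrix. Although $\|D\|$ is about $n^{-1/2}$, we prove that at each energy $E$,
$$\pm D\preceq o(1)\big(|H/E-1|+n^{-1+\varepsilon}\big).$$
Sylvester's law of inertia then gives the eigenvalue bound.

I borrow several tools:

- the perturbative construction of the weights, from [ZCS, RKN];
- the density bound of Erdős, Schlein and Yau;
- the cumulant expansion of Khorunzhy, Khoruzhenko and Pastur, in the recursive-moment form of Lee and Schnelli;
- alternating traces with integrated resolvents, from the work of Cipolloni, Erdős and Schröder on eigenstate thermalization.

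## 2. Notation and cited facts

Tyler's estimator does not depend on the $r_i$, so set $r_i=1$. Let $Y$ be the $p\times n$ matrix with columns $y_i=\xi_i/\sqrt n$. Define
$$T=YY^\top,\quad T_i=T-y_iy_i^\top,\quad B=T^{-1}Y,\quad P=Y^\top B,\quad d_i=P_{ii}-\gamma,\quad D=\operatorname{diag}(d).$$
The matrix $P$ is an orthogonal projection of rank $p$, so $\sum_id_i=0$. We write $B_i$ for the columns of $B$, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Inverses are set to zero when they do not exist.

We use four published results.

**(F1)** ([BS, Lemma B.26] and the Marcinkiewicz–Zygmund inequality.) Let $\xi$ have independent coordinates satisfying our moment assumptions. For a deterministic complex matrix $N$ and vector $x$,
$$\|\xi^\top N\xi-\operatorname{tr}N\|_{L^m}\le C'_m\|N\|_F,\qquad \|x^\top\xi\|_{L^m}\le C_m'|x|.$$

**(F2)** (Rigidity and isotropic delocalization [BEKYY].) The $k$-th eigenvalue of $T$ differs from its Marchenko–Pastur quantile by $O_\prec(n^{-2/3}\min(k,p+1-k)^{-1/3})$. For each deterministic unit vector $x$, all unit eigenvectors $v$ of $T$ satisfy $|x^\top v|^2\prec1/n$.

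**(F3)** (Edge universality and the anisotropic local law at a regular edge [KY], building on El Karoui and on [LS].) Under the hypotheses of Theorem 2, $n^{2/3}(\lambda_1-E_n)/\varsigma_n\Rightarrow\mathrm{TW}_1$. Moreover, there is $c_1>0$ such that, for each deterministic unit vector $x$, we have $|x^\top v_k|^2\prec1/n$ for all $k$ with $\lambda_k\ge E_n-c_1$.

**(F4)** (The Bai–Silverstein CLT with the fourth-moment term of Pan and Zhou; see [WY].) In the setting of Theorem 3(b),
$$\operatorname{tr}f(T)-p\int f\,d\mathrm{MP}_{p/n}\Rightarrow\mathcal N\Big(\sum_{j\ge1}\hat f_{2j}+\kappa\hat f_2,\ 2\sum_{j\ge1}j\hat f_j^2+\kappa\hat f_1^2\Big).$$

Theorem 1 uses only (F1) and (F2).

By (F2), there are constants $c_0,C_0>0$ such that
$$c_0\preceq T,\,T_i\preceq C_0\quad\text{w.o.p.},\qquad \tau:=\tfrac1n\operatorname{tr}T^{-1}=\tfrac{\gamma}{1-\gamma}+O_\prec(n^{-1}). \tag{3}$$
The Sherman–Morrison formula gives
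$$1-P_{ii}=\frac1{1+y_i^\top T_i^{-1}y_i},\quad B_i=(1-P_{ii})T_i^{-1}y_i,\quad y_j^\top T_i^{-1}y_k=P_{jk}+\frac{P_{ji}P_{ik}}{1-P_{ii}}. \tag{4}$$
Also, $1/(T^{-1})_{aa}$ is the squared distance from row $a$ of $Y$ to the span of the other rows. Applying (F1) conditionally to these identities yields
$$|d_i|+|P_{ij}|+|B_{ai}|+\big|(T^{-1})_{aa}-\tfrac1{1-\gamma}\big|\prec n^{-1/2}\qquad(i\ne j). \tag{5}$$

## 3. The weights to precision $1/n$

**Proposition 4.** *W.o.p. each estimator exists, is unique, and is a positive multiple of*
$$S_w=\Sigma^{1/2}Y(I+\Delta)^{-1}Y^\top\Sigma^{1/2},$$
*where $\Delta$ is diagonal, $\operatorname{tr}\Delta=0$, and $\|\Delta-sD\|\prec1/n$. For Maronna's estimator, $S_w=(1+O_\prec(1/n))\rho_0\hat\Sigma_{\rm M}$.*

*Proof.* For matrices, $\|\cdot\|_\infty$ denotes the $\ell^\infty\to\ell^\infty$ norm.

**The leverage map.** For $t\in\mathbb R^n$, let $W=\operatorname{diag}(e^{t_i})$ and
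$$P(t)=W^{1/2}Y^\top(YWY^\top)^{-1}YW^{1/2},\qquad \mathcal L_i(t)=P(t)_{ii}.$$
The derivative of $P(t)$ in direction $g$ is the symmetric part of $(I-P(t))\operatorname{diag}(g)P(t)$. Thus $\|P(t)-P(t')\|\le\|t-t'\|_\infty$. The Jacobian of $\mathcal L$ is the graph Laplacian
$$(L(t)g)_i=\big[(I-P(t))\operatorname{diag}(g)P(t)\big]_{ii}=\sum_{j\ne i}P(t)_{ij}^2(g_i-g_j).$$
Consequently $\|L(t)\|_\infty\le1$ and $\|L(t)-L(t')\|_\infty\le2\|t-t'\|_\infty$.

Write $L=L(0)=\operatorname{diag}(K\mathbf 1)-K$, where $K_{ij}=P_{ij}^21_{i\neq j}$. By (5),
$$(K\mathbf 1)_i=P_{ii}(1-P_{ii})=\nu+O_\prec(n^{-1/2}).$$

**An averaging estimate.** Fix $i$. Suppose $\|g\|_\infty\prec\theta$, and suppose some $g^{(i)}$ independent of $y_i$ satisfies $\max_{j\ne i}|g_j-g_j^{(i)}|\prec\theta n^{-1/2}$. Then
$$
\begin{aligned}
(Kg)_i&=(1-P_{ii})^2\,y_i^\top T_i^{-1}\Big(\sum_{j\ne i}g_jy_jy_j^\top\Big)T_i^{-1}y_i\\
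&=\frac{(1-\gamma)^2}n\operatorname{tr}\big(T^{-1}Y\operatorname{diag}(g)Y^\top T^{-1}\big)+O_\prec(\theta n^{-1/2}).
\end{aligned}\tag{6}
$$
To obtain the second line, replace $g$ by $g^{(i)}$, apply (F1), and replace $g^{(i)}$ by $g$ again. Each step costs $O_\prec(\theta n^{-1/2})$. Restoring column $i$ is a bounded-rank change and costs $O_\prec(\theta/n)$. Note that the main term in (6) does not depend on $i$.

By (4) and (5), we may take $g=d$ and $\theta=n^{-1/2}$, with $g_j^{(i)}=y_j^\top T_i^{-1}y_j-\gamma$. So the coordinates of $Kd$ agree up to $O_\prec(1/n)$. Their average is $\frac1n\sum_j((K\mathbf 1)_j-\nu)d_j\prec1/n$. Hence
$$\|Kd\|_\infty\prec1/n,\qquad \|Ld-\nu d\|_\infty\prec1/n. \tag{7}$$

Next take $g=Ke_k$, $\theta=1/n$ and $i\ne k$, with $g_j^{(i)}=(y_j^\top T_i^{-1}y_k)^21_{j\neq k}$. The off-diagonal entries in column $k$ of $K^2$ then agree up to $O_\prec(n^{-3/2})$. The diagonal entry is $O_\prec(1/n)$, and the column sum is $\nu^2+O_\prec(n^{-1/2})$. Therefore $\|K^2-\nu^2J\|_\infty\prec n^{-1/2}$, where $J=\mathbf 1\mathbf 1^\top/n$.

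Put $K_0=K-\nu J$. Then $\|K_0\|_\infty\le1$ and $\|K_0^2\|_\infty\prec n^{-1/2}$. It follows that $(L+\nu J)(\nu I+K_0)=\nu^2I+O_\prec(n^{-1/2})$ in this norm, so
$$\|(L+\nu J)^{-1}\|_\infty\le C\quad\text{w.o.p.} \tag{8}$$

We use the following consequence of the contraction principle. Suppose $\|\Phi'(0)^{-1}\|_\infty\le C$, the derivative $\Phi'$ is $C$-Lipschitz on a fixed ball about $0$, and $\|\Phi(0)\|_\infty=o(1)$. Then $\Phi$ has a unique zero $t^*$ in a ball of fixed small radius, and $\|t-t^*\|_\infty\le2C\|\Phi(t)\|_\infty$ on that ball.

**Tyler's estimator.** The weights $w_i=e^{t_i}$ solve Tyler's equation, without the trace constraint, exactly when $\mathcal L(t)=\gamma\mathbf 1$. Take
$$\Phi(t)=\mathcal L(t)-\gamma\mathbf 1+\nu Jt.$$
Since $\sum_i\mathcal L_i=p$, any zero has $Jt=0$ and solves the equation. We have $\Phi(0)=d$, and (7) gives $\|\Phi(-d/\nu)\|_\infty\prec1/n$. By (8), there is a zero $t^*=-d/\nu+O_\prec(1/n)$.

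Let $V$ be this solution, and let $V'$ be another, with weights $w'$. Rescale $V'$ so that $w'\le w$, with equality on a nonempty set of indices. For $i$ in that set, convexity of the matrix inverse gives
$$0=x_i^\top(V'^{-1}-V^{-1})x_i\ge\frac1n\sum_j(w_j-w_j')(x_i^\top V^{-1}x_j)^2 .$$
So equality propagates along the edges of the graph of $L(t^*)$. This graph is connected because $L(t^*)+\nu J$ is invertible. Hence $w'=w$.

**Maronna's estimator.** Write the weights as $u(\rho_0+t_i)$. With scalar functions acting coordinatewise, the equation becomes
$$\Phi(t):=\gamma\phi(\rho_0+t)-\mathcal L\big(\log u(\rho_0+t)\big)=0 .$$
Here $\Phi(0)=-d$ and $\Phi'(0)=\gamma\phi'(\rho_0)I+\alpha_0L$. The latter has bounded inverse on $\ell^\infty$ by diagonal dominance. By (7), there is a zero
$$t^*=\frac{d}{\gamma\phi'(\rho_0)+\alpha_0\nu}+O_\prec(1/n).$$

For any solution $t$, an index $j$ with the largest $t_j$ has the smallest weight. Thus $\gamma\phi(\rho_0+t_j)=\mathcal L_j\le P_{jj}$, which forces $t_j\le o(1)$. Similarly $\min_jt_j\ge-o(1)$. Every solution therefore lies in the ball of uniqueness.

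In both cases the reciprocal weights are proportional to $1+sd_i+O_\prec(1/n)$. For Maronna's estimator the constant of proportionality is $1/u(\rho_0)=\rho_0$. Since $\sum_i d_i=0$, a further rescaling by $1+O_\prec(1/n)$ gives $\operatorname{tr}\Delta=0$. ∎

## 4. A resolvent bound uniform in $\Sigma$

In Sections 4 and 5, $\Sigma$ is any positive definite matrix, with no trace normalization. Fix $\varepsilon\in(0,1/2)$ and put
$$\eta=n^{-1+\varepsilon},\qquad H=Y^\top\Sigma Y,\qquad G(z)=(H-z)^{-1}.$$
The nonzero eigenvalues of $H$ are the $\lambda_k$. Define
$$A=\alpha(H)=I+\int_\eta^1\operatorname{Im}G(1+\mathrm it)\,\frac{dt}t,\qquad \alpha(\lambda)=1+\int_\eta^1\frac{dt}{(\lambda-1)^2+t^2}.$$
From $\frac12(x+t)^2\le x^2+t^2\le(x+t)^2$ for $x,t\geq 0$, we get
$$\max\Big\{1,\frac1{|\lambda-1|+\eta}\Big\}\le\alpha(\lambda)\le1+\frac2{|\lambda-1|+\eta}. \tag{9}$$
In particular $\|A\|\le3/\eta$. For $z=1+\mathrm it$ with $t\in[\eta,1]$, we also have
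$$\|A^{-1/2}GA^{-1/2}\|+\|A^{-1/2}(I+zG)A^{-1/2}\|\le C. \tag{10}$$

**Lemma 5.** *Uniformly in $\Sigma$, we have $\max_iA_{ii}\le C\log^3n$ w.o.p.*

*Proof.* Put
$$Q=(T-z\Sigma^{-1})^{-1},\quad Q_i=(T_i-z\Sigma^{-1})^{-1},\quad q=\tfrac1n\operatorname{tr}Q,\quad q_i=y_i^\top Q_iy_i,\quad \varphi(\lambda)=\frac\lambda{\lambda-z}.$$
Then $I+zG=Y^\top QY$ and $Q=T^{-1/2}\varphi(T^{1/2}\Sigma T^{1/2})T^{-1/2}$. By Sherman–Morrison,
$$\mu_i:=-zG_{ii}=\frac1{1+q_i},\qquad Qy_i=\mu_iQ_iy_i,\qquad \Psi:=\frac1n\sum_k\varphi(\lambda_k)=1-\frac1n\sum_i\mu_i. \tag{11}$$

Let $z=1+\mathrm it$ with $t\in[\eta,1]$. For $\lambda>0$,
$$\operatorname{Im}\varphi=\frac{\lambda t}{|\lambda-z|^2},\qquad|\varphi|\le \frac Ct,\qquad|\varphi|^2\le4+\frac2t\operatorname{Im}\varphi .$$
On the event in (3), this gives
$$\operatorname{Im}q\ge C_0^{-1}\operatorname{Im}\Psi,\qquad \|Q\|_F^2\le Cn(1+t^{-1}\operatorname{Im}\Psi).$$
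Moreover, $Q-Q_i$ has rank at most one and norm at most $C/t$. Since $nt\ge n^\varepsilon$, (F1) shows that w.o.p.
$$\max_i|q_i-q|\le n^{-\varepsilon/4}\sqrt{1+\operatorname{Im}\Psi}. \tag{12}$$
All these quantities are $Cn^2$-Lipschitz in $t$. A grid argument makes (12) hold simultaneously for all $t\in[\eta,1]$.

If $\operatorname{Im}\Psi\ge1$, then (12) gives $\operatorname{Im}q_i\ge\operatorname{Im}\Psi/(2C_0)$, and (11) gives $\operatorname{Im}\Psi\le2C_0/\operatorname{Im}\Psi$. So $\operatorname{Im}\Psi\le C$ in all cases. Hence at most $Cnt$ of the $\lambda_k$ lie within distance $t$ of $1$, for every $t\ge\eta$. A dyadic decomposition now gives $|\Psi|\le C\log n$.

It follows that $|1+q|$ never equals $\log^{-2}n$, since (11) and (12) would then give $|1-\Psi|\sim\log^2n$. At $t=1$ we have $|\mu_i|\le\sqrt2$, so $|1+q|\ge1/2$. By continuity, $|1+q|>\log^{-2}n$ on all of $[\eta,1]$. Thus $|G_{ii}|\le2\log^2n$. Integrating in $t$ proves the lemma. ∎

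## 5. The main estimate

Put $b=\beta/\sqrt n$, so that $|b|\le C$. Put also $\delta=(n\eta)^{-1/2}=n^{-\varepsilon/2}$.

**Proposition 6.** *If $|A^{1/2}B^\top b|\prec1$, then*
$$\|A^{1/2}DA^{1/2}\|\prec\delta^{1/16}.$$
*This is uniform over any family of matrices $\Sigma$ on which the hypothesis is uniform.*

Let $\chi>0$ be small and put $\ell=n^{-1/2+\chi}$. Let $\Omega$ be an overwhelming event on which the following hold:

- $c_0\preceq T\preceq C_0$ and $|\tau-\frac\gamma{1-\gamma}|\le\ell^2$;
- all $|Y_{ai}|$ and all the quantities in (5) are at most $\ell$;
- $\max_iA_{ii}$ and $|A^{1/2}B^\top b|$ are at most $n^\chi$.

Write $\mathbb E_\Omega X=\mathbb E[X1_\Omega]$. In this section, $U\lesssim V$ means $|U|\le Cn^{C\chi}V$ for large $n$. The constant $C$ may depend on a moment order $m$, but not on $\chi$ or $\Sigma$. We choose $m$ first and then take $\chi$ as small as needed.

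### 5.1 Integration by parts

Write $\partial_{ai}=\partial/\partial Y_{ai}$ and $\nabla_i=\sum_a(B_{ai}+b_a)\partial_{ai}$. A supremum $\sup_{ai}$ is taken over all replacements of the single entry $Y_{ai}$ by a number in $[-\ell,\ell]$. Let
$$\mathcal W=\{Y:c_0/4\preceq YY^\top\preceq4C_0\}.$$

**Lemma 7.** *Let $F_1,\dots,F_n$ be smooth near $\mathcal W$, with $|\partial_{ai}^rF_i|\le n^C$ on $\mathcal W$ for $0\le r\le3$. For every $L$,*
$$\mathbb E_\Omega\sum_id_iF_i\lesssim\mathbb E_\Omega\mathcal R+n^{-L},$$
*where*
$$\mathcal R=\frac1n\sum_i\big(|F_i|+|\nabla_iF_i|\big)+\frac1{n^2}\sum_{a,i}\Big(|\partial_{ai}F_i|+|\partial_{ai}^2F_i|+n^{-1/2}\sup_{ai}|\partial_{ai}^3F_i|\Big).$$

*Proof.* Fix $a,i$, write $y=Y_{ai}$, and let primes denote $\partial_{ai}$. Consider the event that every replacement of $y$ in $[-\ell,\ell]$ gives a matrix in $\mathcal W$. This event is independent of $y$ and contains $\Omega$.

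On this event, condition on the other entries and Taylor-expand $h=B_{ai}F_i$ about $y=0$. Use $\mathbb Ey=0$, $\mathbb Ey^2=1/n$, $\mathbb Ey^3=b_a/n$ and $\mathbb Ey^4\le Cn^{-2}$. Restricting to $|y|\le\ell$, and then to $\Omega$, costs less than any power of $n$, by the polynomial bounds. We obtain
$$\Big|\mathbb E_\Omega\Big[yh-\frac1nh'-\frac{b_a}{2n}h''\Big]\Big|\le\frac C{n^2}\mathbb E_\Omega\sup_{ai}|h'''|+n^{-L-2}. \tag{13}$$

Put $\mathsf c=(T^{-1})_{aa}(1-P_{ii})$. Direct differentiation gives
$$B_{ai}'=\mathsf c-B_{ai}^2,\qquad \mathsf c'=-4\mathsf cB_{ai}.$$
On $\Omega$, throughout the replacement interval, $B_{ai}$, $B_{ai}'-1$ and $B_{ai}''$ are therefore $O(\ell)$, and $B_{ai}'''=O(1)$. The bracket in (13) thus equals
$$\Big(Y_{ai}B_{ai}-\frac1nB_{ai}'\Big)F_i-\frac{B_{ai}+b_a}nF_i'+O\Big(\ell n^{-3/2}\big(|F_i|+|F_i'|+|F_i''|\big)\Big).$$
Leibniz's rule and Taylor's theorem also give
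$$\sup_{ai}|h'''|\lesssim|F_i|+|F_i'|+|F_i''|+n^{-1/2}\sup_{ai}|F_i'''|.$$
Finally,
$$\sum_a\Big(Y_{ai}B_{ai}-\frac1n\partial_{ai}B_{ai}\Big)=P_{ii}-\tau(1-P_{ii})+\frac{|B_i|^2}n=\frac{d_i}{1-\gamma}+O(\ell^2).$$
Summing (13) over $a$ and $i$ proves the lemma. ∎

### 5.2 Derivatives measured relative to $A$

For $x\in\mathbb R^p$ with $|x|\le C$, put $\omega(x)=1+|A^{1/2}B^\top x|$. Write $\omega_a=\omega(e_a)$ and $\tilde\omega_i=\omega(B_i+b)$. On $\Omega$ we have $\|B\|\le C$, $\operatorname{tr}A\lesssim n$ and $|A^{1/2}B^\top b|\lesssim1$. Hence
$$\sum_a\omega_a^2\lesssim n,\qquad\sum_i\tilde\omega_i^2\lesssim n,\qquad\omega(x)\le C\sqrt n\,\delta. \tag{14}$$

**Lemma 8.** *Work on $\Omega$. Let $\partial$ denote differentiation along $Y(\theta)=Y+\theta xe_i^\top$, where $|x|\le C$. Keeping $A=A(0)$ fixed, put*
$$U(\theta)=A^{-1/2}A(\theta)A^{-1/2},\qquad M(\theta)=A^{1/2}D(\theta)A^{1/2}.$$
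*For $|\theta|\le2\ell$ and $1\le r\le3$,*
$$\|U\|\le2,\qquad\|\partial^rU\|\lesssim\omega(x)^r,\qquad\|\partial^rM\|_F\lesssim1.$$

*Proof.* Differentiating $Y^\top(YY^\top)^{-1}Y$ shows that $\partial^rP$ has bounded rank and bounded norm. Therefore $\sum_j|\partial^rd_j|\le C$, and
$$\|\partial^rM\|_F\le\sum_jA_{jj}|\partial^rd_j|\lesssim1.$$

At the point $Y(\theta)$, with $z=1+\mathrm it$, define
$$g=Ge_i,\qquad h=GY^\top\Sigma x,\qquad\sigma=x^\top\Sigma x-x^\top\Sigma Yh.$$
These satisfy the closed system
$$\partial G=-hg^\top-gh^\top,\quad\partial g=-g_ih-h_ig,\quad\partial h=\sigma g-h_ih,\quad\partial\sigma=-2h_i\sigma. \tag{15}$$

Let $\tilde x=B^\top x$, evaluated at $\theta=0$, and put $v=\tilde x/(1+\theta\tilde x_i)$. Then $Y(\theta)v=x$, so
$$h=(I+zG)v,\qquad\sigma=-z\,v^\top(I+zG)v. \tag{16}$$
These formulas contain no explicit $\Sigma$. This is why no assumption on $\Sigma$ is needed.

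Write $\omega=\omega(x)$. As long as $\|U(\theta)\|\le2$, applying (10) at $Y(\theta)$ gives
$$|A^{-1/2}g|+|g_i|\lesssim1,\qquad|A^{-1/2}h|+|h_i|\lesssim\omega,\qquad|\sigma|\lesssim\omega^2.$$
Assign degrees $0,1,2$ to $g,h,\sigma$. In (15), $\partial G$ has degree one, and each further differentiation raises the degree by one. Hence $\|A^{-1/2}(\partial^rG)A^{-1/2}\|\lesssim\omega^r$. Integrating in $t$ gives $\|\partial^rU\|\lesssim\omega^r$.

In particular, $\|U(\theta)-I\|\lesssim\ell\omega\lesssim\delta$ as long as $\|U\|\le2$. For small $\chi$ this bound is $o(1)$, so by continuity $\|U\|\le2$ on the whole interval. ∎

Formulas (15) and (16) at $\theta=0$, with $\|G\|\le1/\eta$, also give polynomial bounds on the derivatives $\partial_{ai}^rA$ everywhere on $\mathcal W$, uniformly in $\Sigma$. Thus Lemma 7 applies to the functions used below.

### 5.3 Proof of Proposition 6

For $j=1,2$, define
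$$Z_j=\operatorname{tr}(AD)^{2j},\qquad f_{j,i}=e_i^\top A(DA)^{2j-1}e_i,\qquad\text{so that}\quad Z_j=\sum_id_if_{j,i}.$$
At the base point $\theta=0$, put $\mathsf a_i=A^{1/2}e_i$ and $\Lambda=1+\|M\|_F=1+Z_1^{1/2}$. Along the paths of Lemma 8,
$$Z_j=\operatorname{tr}(UM)^{2j},\qquad f_{j,i}=\mathsf a_i^\top U(MU)^{2j-1}\mathsf a_i .$$
Since $|\mathsf a_i|\lesssim1$ and $\|M(\theta)\|_F\le\Lambda$, Lemma 8 gives, for $0\le r\le3$,
$$|\partial^rZ_j|\lesssim\omega^r\Lambda^{2j},\qquad|\partial^rf_{j,i}|\lesssim\omega^r\Lambda^{2j-1}. \tag{17}$$

**Step 1: the Frobenius norm.** Apply Lemma 7 with $F_i=f_{1,i}Z_1^{m-1}$. By (17) and (14),
$$\mathcal R\lesssim\Lambda^{2m-1}\Big[\frac1n\sum_i\tilde\omega_i+\frac1n\sum_a\big(\omega_a^2+n^{-1/2}\omega_a^3\big)\Big]\lesssim\Lambda^{2m-1}.$$
Hence $\mathbb E_\Omega\Lambda^{2m}\lesssim\mathbb E_\Omega\Lambda^{2m-1}$. Hölder's inequality gives $\mathbb E_\Omega\Lambda^{2m}\lesssim1$. Since $m$ is arbitrary and $\chi$ is arbitrarily small, Markov's inequality gives $\Lambda\prec1$.

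From now on we include the condition $\Lambda\le n^\chi$ in $\Omega$.

**Step 2: a gain from averaging over $i$.** Write $Z=Z_2$ and
$$f_i=f_{2,i}=\psi_i^\top(UMU)\psi_i,\qquad\psi_i=MU\mathsf a_i.$$
By Lemma 8, $|\partial^r\psi_i|+\|\partial^r(UMU)\|\lesssim\omega^r$. At $\theta=0$, therefore,
$$|f_i|\lesssim|\psi_i|,\qquad|\partial f_i|\lesssim\omega|\psi_i|,\qquad|\partial^2f_i|\lesssim\omega^2|\psi_i|+|\partial\psi_i|^2. \tag{18}$$
We claim that, at $\theta=0$,
$$\sum_i|\psi_i|^2\lesssim\eta^{-1}=n\delta^2,\qquad\sum_{a,i}|\partial_{ai}\psi_i|^2\lesssim n\eta^{-1}=n^2\delta^2. \tag{19}$$

The first sum equals $\|MA^{1/2}\|_F^2\le\Lambda^2\|A\|$. For the second, write
$$\partial_{ai}\psi_i=A^{1/2}(\partial_{ai}D)Ae_i+A^{1/2}D(\partial_{ai}A)e_i.$$
We have $\partial_{ai}d_j=2B_{aj}(I-P)_{ij}$, $\|B\|\le C$ and $A_{ij}^2\le A_{ii}A_{jj}$. Thus, for each $i$,
$$\sum_a|A^{1/2}(\partial_{ai}D)Ae_i|^2\le C\sum_jA_{jj}(I-P)_{ij}^2A_{ij}^2\lesssim1 .$$
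For the other term, (15) and (16) give
$$(\partial_{ai}G)e_i=-G_{ii}h^a-h^a_iGe_i,\qquad h^a=(I+zG)B^\top e_a.$$
By (10) and (14), we have $|G_{ii}|\lesssim1$ and $\sum_a|h_i^a|^2\lesssim n$. Also,
$$\sum_a|A^{1/2}Dh^a|^2+\sum_i|A^{1/2}DGe_i|^2\le C\|M\|_F^2\|A\|\lesssim\eta^{-1}.$$
It follows that $\sum_{a,i}|A^{1/2}D(\partial_{ai}G)e_i|^2\lesssim n/\eta$. Integration in $t$ costs only logarithms. This proves (19).

**Step 3: the operator norm.** Apply Lemma 7 with $F_i=f_iZ^{m-1}$ and $m\ge4$. By (17) and (14), replacing one entry changes $Z$ by $\lesssim\ell\omega_a\lesssim\delta$. Also $Z\lesssim1$. Thus, with $Z$ on the right evaluated at the base point,
$$|\partial^r(Z^{m-1})|\lesssim\omega^r(Z+\delta)^{m-4}\qquad(0\le r\le3).$$
Use (18) for derivatives of order at most two, and (17) for the third derivative. This gives
$$\mathcal R\lesssim(Z+\delta)^{m-4}\Big[\frac1n\sum_i\tilde\omega_i|\psi_i|+\frac1{n^2}\sum_{a,i}\big(\omega_a^2|\psi_i|+|\partial_{ai}\psi_i|^2+\delta\omega_a^2\big)\Big].$$
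By Cauchy–Schwarz, (14) and (19), the bracket is $\lesssim\delta$. Hence
$$\mathbb E_\Omega(Z+\delta)^m\lesssim\delta^m+\delta\,\mathbb E_\Omega(Z+\delta)^{m-4}.$$
Hölder's inequality gives $\mathbb E_\Omega(Z+\delta)^m\lesssim\delta^{m/4}$, so $Z\prec\delta^{1/4}$. Since $\|M\|^4\le\operatorname{tr}M^4=Z$, the proposition follows. ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Existence and uniqueness were proved in Proposition 4. We first prove (1) with $S_w$ in place of $\hat S$.

**Choice of energies.** By (3) and the min–max principle, $\lambda_k/\lambda_k(\Sigma)\in[c_0,C_0]$. Hence, for every $k$, the deterministic set
$$\mathcal E=\{j\lambda_l(\Sigma)/n:\ l\le p,\ 1\le j\le2C_0n\}$$
contains a point $E$ with $|\lambda_k/E-1|\le\eta$. We apply Proposition 6 to $\Sigma/E$ and take a union bound over $E\in\mathcal E$.

In case (a), its hypothesis holds because $b=0$. In case (b), we need only those $E$ with $[(1-c/2)E,(1+c/2)E]\subset\mathcal I$. The unit eigenvectors $\tilde v_l=Y^\top\Sigma^{1/2}v_l/\sqrt{\lambda_l}$ of $H$ satisfy
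$$\tilde v_l^\top B^\top b=\beta^\top\Sigma^{1/2}v_l/\sqrt{n\lambda_l}.$$
Use (2) for eigenvalues in $\mathcal I$, and use $\alpha(\lambda/E)\le1+4/c$ for the others. With Lemma 5, this gives
$$|A^{1/2}B^\top b|^2\prec1+n^{-1}\operatorname{tr}A\prec1.$$
When $\Sigma=I$, condition (2) holds with $\mathcal I=(0,\infty)$ by (F2).

**Eigenvalues.** Rescale so that $E=1$ and $|\lambda_k-1|\le\eta$. Propositions 4 and 6, together with $\|A\|\le3/\eta$, give w.o.p.
$$\|A^{1/2}\Delta A^{1/2}\|\le n^{-\varepsilon/40}. \tag{20}$$
By (9), $\pm\Delta\preceq\frac14(|H-1|+\eta)$. Thus, for $0<x\le2$,
$$H-x-\tfrac12(|H-1|+\eta)\ \preceq\ H-x(I+\Delta)\ \preceq\ H-x+\tfrac12(|H-1|+\eta).$$
Both outer expressions are increasing functions of $H$. So the $k$-th largest eigenvalue of the middle matrix is negative at $x=1+3\eta$ and positive at $x=1-3\eta$.

The middle matrix is congruent to $(I+\Delta)^{-1/2}H(I+\Delta)^{-1/2}-x$. The nonzero eigenvalues of $(I+\Delta)^{-1/2}H(I+\Delta)^{-1/2}$ are those of $S_w$. By Sylvester's law of inertia, $\lambda^*=\lambda_k(S_w)$ satisfies
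$$|\lambda^*-1|\le3\eta,\qquad\text{hence}\qquad|\lambda^*/\lambda_k-1|\le5\eta.$$

**Eigenvectors.** We show that $g_k\sin^2\angle\le C\eta$. We may assume $g_k\ge100\eta$.

Let $v^*$ be a unit eigenvector of $S_w$ for $\lambda^*$, and put $\psi=(I+\Delta)^{-1}Y^\top\Sigma^{1/2}v^*$. Then
$$(H-\lambda^*)\psi=\lambda^*\Delta\psi,\qquad\Sigma^{1/2}Y\psi=\lambda^*v^*.$$
Expand $\psi$ in an eigenbasis of $H$, with $\lambda_l=0$ for $l>p$. By (20),
$$\sum_l\alpha(\lambda_l)(\lambda_l-\lambda^*)^2\psi_l^2\le o(1)\sum_l\frac{\psi_l^2}{\alpha(\lambda_l)}.$$
For $l\ne k$, the gap assumption and (9) give $|\lambda_l-\lambda^*|\ge1/(4\alpha(\lambda_l))$ and $|\lambda_l-\lambda^*|\ge g_k\lambda_l/4$. We may therefore absorb the terms with $l\neq k$ into the left side. This leaves
$$g_k\sum_{l\ne k}\lambda_l\psi_l^2\le C\eta\,\psi_k^2.$$
The claim follows because $\tan^2\angle(v^*,v_k)=\sum_{l\ne k}\lambda_l\psi_l^2/(\lambda_k\psi_k^2)$. As $\varepsilon$ was arbitrary, (1) holds for $S_w$.

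**Normalization.** It remains to check that $\operatorname{tr}S_w/\operatorname{tr}S=1+O_\prec(1/n)$. In case (a), sum the eigenvalue estimates.

In case (b), put $w_i=(1+\Delta_{ii})^{-1}$. Then $w_i-1\prec n^{-1/2}$, and $\sum_i(w_i-1)\prec1$ because $\operatorname{tr}\Delta=0$. By (F1), $y_i^\top\Sigma y_i=\gamma+O_\prec(n^{-1/2})$ and $\operatorname{tr}S=p+O_\prec(1)$. Hence
$$\operatorname{tr}S_w-\operatorname{tr}S=\sum_i(w_i-1)y_i^\top\Sigma y_i\prec1,$$
as required. ∎

### Proof of Theorem 2

Under the hypotheses, $E_n$ and $\varsigma_n$ are of order one. By (F3), condition (2) holds for $\mathcal I=[E_n-c_1,\infty)$, after decreasing $c_1$ if necessary. Also $\lambda_1-E_n\to0$ in probability. Theorem 1(b) therefore gives $n^{2/3}(\hat\lambda_1-\lambda_1)\to0$ in probability.

By Proposition 4 and the normalization step above, each of $\hat\Sigma_{\rm T}$ and $\rho_0\hat\Sigma_{\rm M}$ equals $1+O_\prec(1/n)$ times the corresponding $\hat S$. The result now follows from (F3). ∎

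## 7. Proof of Theorem 3

### Part (a)

Choose a positively oriented contour $\Gamma$ in the right half-plane that surrounds the interval in the theorem, with $f$ analytic on and inside it. For $z\in\Gamma\cup\{0\}$, use the notation of Lemma 5. At $z=0$ this means $Q=T^{-1}$ and $\mu_i=1-P_{ii}$. By (F2), the quantities $Q$, $Q_i$ and $\mu_i$ are bounded w.o.p., as is $G$ on $\Gamma$. The $O_\prec$ bounds below are uniform in $z$, by a grid argument.

Put $\mu=\frac1n\sum_i\mu_i=1-\Psi$ and $\zeta_i(z)=y_i^\top Q_iy_i-\frac1n\operatorname{tr}Q_i$. By (F1), $\zeta_i\prec n^{-1/2}$. Expanding (11), and using (3) at $z=0$, gives
$$\mu=\frac1{1+q}+O_\prec(n^{-1/2}),\quad\mu_i=\frac1{1+q}-\mu^2\zeta_i(z)+O_\prec(n^{-1}),\quad d_i=(1-\gamma)^2\zeta_i(0)+O_\prec(n^{-1}). \tag{21}$$

**The determinant ratio.** On $\Gamma$,
$$\frac{\det(S_w-z)}{\det(S-z)}=e^{\Xi(z)},\qquad\Xi=\operatorname{tr}\log(I-zG\Delta)-\operatorname{tr}\log(I+\Delta),$$
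with the logarithms defined by power series. Use $\operatorname{tr}\Delta=\operatorname{tr}D=0$, $\|\Delta-sD\|\prec1/n$ and $\mu_i-\mu\prec n^{-1/2}$ to get
$$\Xi=s\sum_i\mu_id_i+\frac{s^2}2(1-\mu^2)\sum_id_i^2-\frac{s^2}2\sum_{i\ne j}(zG_{ij})^2d_id_j+O_\prec(n^{-1/2}). \tag{22}$$

For $i\ne j$ we have $zG_{ij}=\mu_iy_i^\top Q_iy_j$. Repeating (6) with $Q$ in place of $T^{-1}$ gives
$$\sum_{j\ne i}(zG_{ij})^2d_j=\frac{\mu^2}n\operatorname{tr}(QYDY^\top Q)+O_\prec(n^{-1}).$$
Since $\sum_id_i=0$, the off-diagonal sum in (22) is $O_\prec(n^{-1/2})$.

**A law of large numbers.** Let $\mathbb E_i$ denote expectation over $y_i$. Define $Q_{ij}$ and $T_{ij}$ by deleting two columns. Set $Q_i$ to zero if the spectrum of $T_i$ leaves a small fixed neighborhood of the Marchenko–Pastur support, and do the same for $Q_{ij}$. This changes nothing w.o.p.

Let $X_i=(1-\mathbb E_i)[\zeta_i(z)\zeta_i(0)]$, and define $X_i^{(j)}$ in the same way using $Q_{ij}$. We have $\|Q_i-Q_{ij}\|_F\le C$ w.o.p., so (F1) gives
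$$\mathbb E|X_i|^2\le Cn^{-2},\qquad\mathbb E|X_i-X_i^{(j)}|^2\le Cn^{-3}.$$
The variable $X_i^{(j)}$ is independent of $y_j$, and $\mathbb E_iX_i=\mathbb E_iX_i^{(j)}=0$. Hence, for $i\ne j$,
$$\mathbb EX_i\overline{X_j}=\mathbb E\big(X_i-X_i^{(j)}\big)\overline{\big(X_j-X_j^{(i)}\big)}=O(n^{-3}).$$
Thus $\mathbb E|\sum_iX_i|^2\le C/n$, uniformly in $z$.

Write $\simeq$ for equality up to an error tending to zero in probability, in $L^1(\Gamma)$ or at $z=0$. The covariance formula for quadratic forms reads
$$n^2\,\mathbb E_i\zeta_i(z)\zeta_i(0)=2\operatorname{tr}Q_iT_i^{-1}+\kappa\sum_a(Q_i)_{aa}(T_i^{-1})_{aa}.$$
Together with (5), it gives
$$\sum_i\zeta_i(z)\zeta_i(0)\simeq\frac2n\operatorname{tr}QT^{-1}+\frac{\kappa q}{1-\gamma}.$$
Moreover, by (4), (11) and (F1),
$$q=\frac1n\sum_iy_i^\top QT^{-1}y_i\simeq\mu(1-\gamma)\,\frac1n\operatorname{tr}QT^{-1}.$$
Substitute these into (21), and use $\mu q\simeq1-\mu$. This gives
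$$\sum_i\mu_id_i\simeq-(1-\gamma)(1-\mu)(2+\kappa\mu),\qquad\sum_id_i^2\simeq\nu\big(2+\kappa(1-\gamma)\big). \tag{23}$$
The second formula is the first one at $z=0$.

**Conclusion.** Insert (23) into (22) and write $\mu=1-\Psi$. We obtain
$$\Xi\simeq\vartheta_1\Psi-\vartheta\Psi^2,$$
where $\vartheta_1$ is a bounded deterministic number. Since $\Psi=\frac1n\sum_k\lambda_k/(\lambda_k-z)$, the residue theorem gives
$$
\begin{aligned}
\operatorname{tr}f(S_w)-\operatorname{tr}f(S)&=-\frac1{2\pi\mathrm i}\oint_\Gamma f'\,\Xi\,dz\\
&=\frac{\vartheta_1}n\operatorname{tr}Sf'(S)+\frac\vartheta{n^2}\sum_{k,l}\lambda_k\lambda_l\frac{f'(\lambda_k)-f'(\lambda_l)}{\lambda_k-\lambda_l}+o_{\mathbb P}(1).
\end{aligned}
$$
Taking $f(x)=x$ shows that $\hat S=(1-\vartheta_1/n+o_{\mathbb P}(1/n))S_w$. By Taylor's theorem and $\|S_w-S\|\prec n^{-1/2}$, this rescaling cancels the $\vartheta_1$ term. This proves (a).

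### Part (b)

Write $z=1+\gamma+\sqrt\gamma(w+w^{-1})$ with $|w|>1$. The measure $x\,d\mathrm{MP}_\gamma(x)$ is a semicircle law, so
$$\int\frac{x\,d\mathrm{MP}_\gamma(x)}{z-x}=\frac1{\sqrt\gamma\,w}.$$
Integration by parts gives $\frac1{2\pi\mathrm i}\oint f'(z)w^{-j}dz=j\hat f_j$. Therefore
$$\int xf'\,d\mathrm{MP}_\gamma=\frac{\hat f_1}{\sqrt\gamma},\qquad\iint xy\,\frac{f'(x)-f'(y)}{x-y}\,d\mathrm{MP}_\gamma\,d\mathrm{MP}_\gamma=\frac{2\hat f_2}\gamma.$$
For Tyler's estimator, $\vartheta=1/\nu-\kappa/(2\gamma)$. The correction in (a) thus converges to $\big(\frac2{1-\gamma}-\kappa\big)\hat f_2$.

Finally, $\hat\Sigma_{\rm T}=(p/\operatorname{tr}S)\hat S$ and $\operatorname{tr}S-p=O_{\mathbb P}(1)$. Taylor's theorem gives
$$\operatorname{tr}f(\hat\Sigma_{\rm T})=\operatorname{tr}g(S)+\Big(\frac2{1-\gamma}-\kappa\Big)\hat f_2+o_{\mathbb P}(1),\qquad g(x)=f(x)-\frac{\hat f_1}{\sqrt\gamma}(x-1).$$
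Here $\hat g_1=0$, $\hat g_j=\hat f_j$ for $j\ge2$, and $\int g\,d\mathrm{MP}_{p/n}=\int f\,d\mathrm{MP}_{p/n}$. Apply (F4) to $g$. The $\kappa$ terms in the mean cancel, and the $\kappa$ term in the variance vanishes. ∎

## 8. Sharpness

Take Tyler's estimator with Gaussian data and $\Sigma=I$.

**The exponent in the eigenvalue bound is optimal.** Theorem 3(a) with $f(x)=x^2$ gives
$$\sum_k(\hat\lambda_k^2-\lambda_k^2)\to\frac{2\gamma}{1-\gamma}\quad\text{in probability}.$$
Hence $\max_k|\hat\lambda_k/\lambda_k-1|\ge c/n$ with probability tending to one.

**The operator-norm distance is much larger.** By Proposition 4 and the normalization step, $\hat S-S=-sYDY^\top+O_\prec(1/n)$. By (3), (7) and (23),
$$\|YDY^\top\|_F^2\ge c\operatorname{tr}(PDPD)=c\Big(\sum_iP_{ii}^2d_i^2+d^\top Kd\Big)=2c\gamma^2\nu+o_{\mathbb P}(1).$$
Thus $\|\hat S-S\|\ge c'n^{-1/2}$ with probability tending to one. Weyl's inequality applied to $\hat S-S$ therefore cannot give Theorem 1 or Theorem 2.
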